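\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\conv}{\mathrm{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rogers-Shephard inequality in Lorentz norm]{Rogers-Shephard inequality for log-concave functions in Lorentz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Rogers-Shephard inequality for two log-concave functions of Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa. The constant $\binom{2n}{n}$ is kept, and the product of sup norms and integrals is replaced by the square of a Lorentz norm. The new inequality also implies Colesanti's inequality for two functions, and it is an equality exactly for characteristic functions of simplices and for exponentials on simplicial cones. It follows from an inequality for sections and projections which is optimal for every distribution function. We also find the optimal dimension-free constant in the Rogers-Shephard inequality for R\'enyi entropies of order less than one.
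\end{abstract}
\maketitle

\section{Introduction}

A function $f:\R^n\to[0,\infty)$ is called log-concave when $-\log f$ is convex. By a theorem of Borell \cite{Bo}, these functions give the densities of the non-degenerate log-concave measures. They include the characteristic functions of convex bodies, so one may ask which volume inequalities extend to them. Such an extension is seldom unique, and different extensions can have different extremal functions.

This is what happens with the inequality of Rogers and Shephard \cite{RS,RS2}. Two versions for a pair of log-concave functions appear in \cite{AGJV}. The first has the classical constant $\binom{2n}{n}$ and is sharp only for characteristic functions of simplices. The second goes back to Colesanti \cite{C} and was also found in \cite{AEFO}. It has the constant $4^n$ and is sharp only for exponential functions on simplicial cones. Neither bound is always smaller than the other.

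Both inequalities were later derived from estimates for sections and projections in \cite{AAGJV}. Higher-order and $\alpha$-concave versions of the functional Rogers-Shephard inequality are given in \cite{LMU} and \cite{MMZZ}. For convex bodies, the inequality has recently been refined term by term in the proof of Godbersen's conjecture \cite{KoM}. To our knowledge, the two estimates of \cite{AGJV} are still the best known ones for a pair of log-concave functions.

Here we prove a single inequality that is stronger than both, and we determine its equality cases (Theorem \ref{main}). It comes from the solution of an extremal problem: among log-concave functions on $\R^n\times\R^n$ with a given distribution function, we find those that maximize the product of the integrals of a projection and of the complementary section (Theorem \ref{sections}).

Section \ref{notation} recalls the known results and states ours. In Section \ref{inequalities} we attach a family of planar convex sets to a log-concave function and use it to prove the main inequalities. Section \ref{equality} deals with the equality cases. In Section \ref{colesanti} we compare our bound with Colesanti's, and we treat $L^r$ norms of convolutions and R\'enyi entropies.

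\section{Notation and previous results}\label{notation}

We write $|\cdot|$ for volume in the appropriate dimension. For convex bodies $K,L\subseteq\R^n$, Rogers and Shephard \cite{RS2} proved
\begin{equation}\label{RStwo}
\max_{z\in\R^n}|K\cap(z-L)|\,|K+L|\le\binom{2n}{n}|K||L|.
\end{equation}
Equality holds if and only if $K$ is a simplex and $-L$ is a translate of it \cite{AJV}.

For a convex body $C\subseteq\R^k\times\R^m$, let $PC$ be its projection onto $\R^k$ and let $C(z)=\{x\in\R^m:(z,x)\in C\}$. By \cite[Theorem 1]{RS2},
\begin{equation}\label{RSsection}
|PC|\,|C(0)|\le\binom{k+m}{k}|C|.
\end{equation}
Equality holds if and only if, for every unit vector $e\in\R^k$, the set $C\cap(\R_+e\times\R^m)$ is the convex hull of $\{0\}\times C(0)$ and one point. We call such a body \emph{extremal}. If $C$ is extremal and $r(e):=\max\{r:re\in PC\}>0$, then $C(r(e)e)$ is a single point $\pi(e)$ and
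\begin{equation}\label{cone}
C(re)=\Big(1-\frac{r}{r(e)}\Big)C(0)+\frac{r}{r(e)}\,\pi(e),\qquad 0\le r\le r(e).
\end{equation}

Let $\F(\R^n)$ be the class of upper semicontinuous log-concave functions with finite positive integral. They attain their maximum and decay exponentially. Semicontinuity is only a normalization, since it can be achieved by increasing the function on the boundary of its support. We put $\bar g(x)=g(-x)$, $f\otimes g(x,y)=f(x)g(y)$ and
$$
f*g(z)=\int_{\R^n}f(x)g(z-x)dx,\qquad f\star g(z)=\max_{x\in\R^n}f(x)g(z-x).
$$
Theorems 2.1 and 2.4 of \cite{AGJV}, the latter applied to $f^2$ and translates of $g^2$, state that
\begin{align}
\|f*g\|_\infty\int_{\R^n}f\star g&\le\binom{2n}{n}\|f\|_\infty\|g\|_\infty\int_{\R^n}f\int_{\R^n}g,\label{old1}\\
\|f*g\|_\infty\int_{\R^n}f\star g&\le4^n\int_{\R^n}f^2\int_{\R^n}g^2.\label{old2}
\end{align}

\begin{df}
For $q>0$ and a non-negative measurable function $F$, let
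$$
\|F\|_{q,1}=\int_0^\infty|\{F\ge\tau\}|^{1/q}d\tau.
$$
\end{df}

We have $\|F\|_{1,1}=\int F$ and $\|\chi_K\|_{q,1}=|K|^{1/q}$. For $q\ge1$ this is the norm of the Lorentz space $L^{q,1}$ (see \cite[Chapter 4]{BS}). Our main result is the following.

\begin{thm}\label{main}
Let $f,g\in\F(\R^n)$. Then
\begin{equation}\label{eq:main}
\|f*g\|_\infty\int_{\R^n}f\star g\le\binom{2n}{n}\|f\otimes g\|_{2,1}^2.
\end{equation}
Equality holds if and only if, after translating each of $f,g$ and multiplying each by a positive constant, one of the following holds:
\begin{enumerate}[(i)]
\item $f=\bar g$ is the characteristic function of an $n$-dimensional simplex;
\item $f=e^{-\langle a,\cdot\rangle}\chi_{\mathcal K}$ and $\bar g=e^{-\langle b,\cdot\rangle}\chi_{\mathcal K}$, where $\mathcal K$ is the cone generated by a basis of $\R^n$ and $\langle a,\cdot\rangle$, $\langle b,\cdot\rangle$ are positive on $\mathcal K\setminus\{0\}$.
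\end{enumerate}
\end{thm}

The right-hand side of \eqref{eq:main} never exceeds those of \eqref{old1} and \eqref{old2}:

\begin{cor}\label{compare}
Let $f,g\in\F(\R^n)$. Then
\begin{gather}
\|f\otimes g\|_{2,1}^2\le\|f\|_{2,1}^2\|g\|_{2,1}^2\le\|f\|_\infty\|g\|_\infty\int_{\R^n}f\int_{\R^n}g,\label{comp1}\\
\binom{2n}{n}\|f\otimes g\|_{2,1}^2\le4^n\int_{\R^n}f^2\int_{\R^n}g^2.\label{comp2}
\end{gather}
The second inequality in \eqref{comp1} is strict unless both $f$ and $g$ are multiples of characteristic functions.
\end{cor}

For the pairs in (ii), where \eqref{eq:main} is an equality, the bound \eqref{old1} is too large by a factor $\binom{2n}{n}$.

For $F\in\F(\R^k\times\R^m)$ let $PF(z)=\max_xF(z,x)$ and $F_0(x)=F(0,x)$. The functional form of \eqref{RSsection} proved in \cite[Theorem 1.1]{AAGJV} is
\begin{equation}\label{oldsection}
\int_{\R^k}PF\int_{\R^m}F_0\le\binom{k+m}{k}\|F\|_\infty\int_{\R^{k+m}}F,
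\end{equation}
and equality forces $F$ to be a multiple of a characteristic function. We replace it by an inequality that is attained for every distribution function.

\begin{thm}\label{sections}
Let $k,m\ge1$, $N=k+m$, $0<p<N$ and $F\in\F(\R^k\times\R^m)$. Then
\begin{equation}\label{eq:sections}
\|PF\|_{k/p,1}^{k/p}\,\|F_0\|_{m/p,1}^{m/p}\le\binom Nk\|F\|_{N/p,1}^{N/p}.
\end{equation}
In particular, if $k=m=n$,
\begin{equation}\label{eq:balanced}
\int_{\R^n}PF\int_{\R^n}F_0\le\binom{2n}{n}\|F\|_{2,1}^2.
\end{equation}
Equality holds in \eqref{eq:sections} if and only if there is an extremal body $C$ such that every set $\{F\ge\tau\}$, $0<\tau<\|F\|_\infty$, has the form $(0,c)+\rho C$ with $c\in\R^m$ and $\rho>0$. Moreover, for every $F$ there is $F^\diamond\in\F(\R^k\times\R^m)$ with the same distribution function for which equality holds.
\end{thm}

Thus no smaller functional of the distribution function of $F$ can be placed on the right of \eqref{eq:sections}. For $p=\max\{k,m\}$, Jensen's inequality shows that \eqref{eq:sections} implies \eqref{oldsection}.

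The left-hand side of \eqref{old1} can also be enlarged. Let
$$
f\diamond g(z)=\max_{x\in\R^n}\min\{f(x),g(z-x)\}.
$$

\begin{thm}\label{minimum}
Let $f,g\in\F(\R^n)$ with $\|f\|_\infty=\|g\|_\infty=1$. Then
\begin{align*}
\sup_{z\in\R^n}\int_{\R^n}\min\{f(x),g(z-x)\}dx\int_{\R^n}f\diamond g
&\le\binom{2n}{n}\left(\int_0^1\sqrt{|\{f\ge\tau\}|\,|\{g\ge\tau\}|}\,d\tau\right)^2\\
&\le\binom{2n}{n}\int_{\R^n}f\int_{\R^n}g.
\end{align*}
Both are equalities if $f=\bar g$ and the sets $\{f\ge\tau\}$, $0<\tau<1$, are simplices.
\end{thm}

Since $\min\{s,t\}\ge st$ on $[0,1]^2$, this is a second strengthening of \eqref{old1}. For $g=\bar f$ it becomes the inequality $\int f\diamond\bar f\le\binom{2n}{n}\int f$ of \cite{C}, which contains \cite[Theorem 2.2]{AGJV}. The latter is not a special case of \eqref{old1}.

Finally, we consider the convolution in place of $f\star g$. We write $\|f\|_r=(\int f^r)^{1/r}$ for all $r>0$.

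\begin{thm}\label{young}
Let $0<r<1$, $\frac2p=1+\frac1r$ and $A_r=2^{\frac1r-1}p^{\frac2p}r^{-\frac1r}$. For $f,g\in\F(\R^n)$,
\begin{equation}\label{eq:young}
\|f*g\|_r^{\frac{1+r}2}\,\|f^{p/2}*g^{p/2}\|_\infty^{\frac{1-r}p}\le A_r^{\frac{n(1+r)}2}\|f\|_p\|g\|_p.
\end{equation}
In particular, $\|f*\bar f\|_r\le A_r^n\|f\|_p^2$. Equality holds in \eqref{eq:young} for the pairs in Theorem \ref{main}\,(ii).
\end{thm}

Let $h_r(X)=\frac1{1-r}\log\int f^r$ be the R\'enyi entropy of a random vector $X$ with density $f$, and let $h_1$ be the Shannon entropy. Madiman and Kontoyiannis \cite{MK} conjectured that $h_1(X-Y)\le h_1(X)+n\log2$ when $X,Y$ are independent and have the same log-concave density. Melbourne and Tkocz \cite{MT} proved the analogous inequality for $r\ge2$. For $r<2$ they obtained it with $r^{1/(r-1)}$ in place of $2$. According to \cite{FL}, Han, Zhan, Zhou and Zhu have since found the sharp estimate for all $r\ge1$; we know their work only through that account. For the remaining orders we have:

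\begin{cor}\label{renyi}
Let $0<r<1$, and let $X,Y$ be independent with the same log-concave density on $\R^n$. Then
\begin{equation}\label{eq:renyi}
h_r(X-Y)\le h_r(X)+\frac{n}{1-r}\log\frac{4r^r}{(1+r)^{1+r}}.
\end{equation}
The coefficient of $n$ is optimal. For the uniform distribution on a simplex, the difference between the two sides stays bounded as $n\to\infty$.
\end{cor}

The coefficient tends to $\log4$ as $r\to0$ and to $\log2$ as $r\to1$. So \eqref{eq:renyi} also yields the conjectured inequality for $h_1$, which we do not claim as new.

\begin{rmk}
Two questions are not settled here. The function $F^\diamond$ of Theorem \ref{sections} is in general not built from two functions on $\R^n$, and we do not find the maximum of the left-hand side of \eqref{eq:main} for arbitrary prescribed distribution functions of $f$ and $g$. We also do not find the best constant in \eqref{eq:renyi} in a fixed dimension.
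\end{rmk}

\section{Planar sets of a log-concave function and Rogers-Shephard inequalities}\label{inequalities}

The proof of Theorem \ref{sections} has two ingredients. The first is a symmetrization in both factors, of the kind used in \cite{RS2,AAGJV}. The second is the following theorem of Ball (\cite{Ball} for $p\ge1$; see \cite[Section 2.5]{BGVV} for all $p>0$): \emph{if $G$ is log-concave on $\R^d$, $G(0)>0$ and $p>0$, then the set}
\begin{equation}\label{ball}
\Big\{y\in\R^d:\int_0^\infty pr^{p-1}G(ry)dr\ge G(0)\Big\}
\end{equation}
\emph{is convex.} Bodies of this type were applied to covariograms, in connection with the inequalities of Rogers-Shephard and Zhang, in \cite{GZ,ABG}. We apply them to a function of two variables.

Let $F=e^{-U}\in\F(\R^k\times\R^m)$ with $\|F\|_\infty=1$. For $t\ge0$ put $C_t=\{U\le t\}$ and $P_t=PC_t$. These are non-empty compact convex sets of diameter $O(1+t)$, and they have non-empty interior for $t>0$. Moreover,
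\begin{equation}\label{concave}
(1-\lambda)C_s+\lambda C_t\subseteq C_{(1-\lambda)s+\lambda t},\qquad 0\le\lambda\le1.
\end{equation}
Let
$$
\alpha(t)=|P_t|^{1/k},\qquad\beta(t)=\sup_{z\in\R^k}|C_t(z)|^{1/m}.
$$

\begin{df}
For $\xi,t\ge0$ let $D(\xi,t)=\{z\in P_t:|C_t(z)|^{1/m}\ge\xi\}$ and
$$
Q_t=\{(\eta,\xi)\in[0,\infty)^2:D(\xi,t)\ne\emptyset,\ |D(\xi,t)|^{1/k}\ge\eta\}.
$$
\end{df}

The sets $Q_t$ are bounded, contain the origin and increase with $t$. A point of $Q_t$ stays in $Q_t$ if we decrease its coordinates within the quadrant. The set $Q_t$ meets the two axes in intervals of lengths $\alpha(t)$ and $\beta(t)$.

\begin{lemma}\label{planar}
The set $\{(y,t):t\ge0,\ y\in Q_t\}$ is convex, and
$$
|C_t|=km\int_{Q_t}\eta^{k-1}\xi^{m-1}d\eta\,d\xi.
$$
\end{lemma}

\begin{proof}
Let $(\eta_i,\xi_i)\in Q_{t_i}$ and $z_i\in D(\xi_i,t_i)$ for $i=0,1$. Use the subscript $\lambda$ for convex combinations with weights $1-\lambda$ and $\lambda$. By \eqref{concave},
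$$
C_{t_\lambda}(z_\lambda)\supseteq(1-\lambda)C_{t_0}(z_0)+\lambda C_{t_1}(z_1).
$$
The Brunn-Minkowski inequality in $\R^m$ gives $z_\lambda\in D(\xi_\lambda,t_\lambda)$. Hence
$$
D(\xi_\lambda,t_\lambda)\supseteq(1-\lambda)D(\xi_0,t_0)+\lambda D(\xi_1,t_1).
$$
In particular, the sets $D(\xi,t)$ are convex, and the Brunn-Minkowski inequality in $\R^k$ gives $(\eta_\lambda,\xi_\lambda)\in Q_{t_\lambda}$. Finally, by Fubini's theorem,
$$
|C_t|=\int_{P_t}|C_t(z)|dz=\int_0^\infty m\xi^{m-1}|D(\xi,t)|d\xi=km\int_{Q_t}\eta^{k-1}\xi^{m-1}d\eta\,d\xi.\qedhere
$$
\end{proof}

Fix $0<p<N$ and let $d\mu(t)=e^{-t}dt$ on $[0,\infty)$. Define the finite positive numbers
$$
A=\Big(\int\alpha^pd\mu\Big)^{1/p},\qquad B=\Big(\int\beta^pd\mu\Big)^{1/p}.
$$
For $\theta\in[0,1]$ put
$$
y_\theta=(\theta A,(1-\theta)B),\qquad R(\theta,t)=\sup\{r\ge0:ry_\theta\in Q_t\}.
$$

\begin{lemma}\label{rays}
For every $\theta\in[0,1]$ we have $\int R(\theta,t)^pd\mu(t)\ge1$.
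\end{lemma}

\begin{proof}
On the quadrant, let
$$
G(y)=\int\chi_{Q_t}(y)d\mu(t)=\exp\big(-\inf\{t\ge0:y\in Q_t\}\big).
$$
Then $G(0)=1$, and $G$ is log-concave by Lemma \ref{planar}. Since $G$ is non-increasing in each variable, its extension $G(|\eta|,|\xi|)$ to $\R^2$ is log-concave too. By Fubini's theorem,
$$
\int_0^\infty pr^{p-1}G(ry_\theta)dr=\int R(\theta,t)^pd\mu(t).
$$
As $R(1,t)=\alpha(t)/A$ and $R(0,t)=\beta(t)/B$, this equals $1$ for $\theta=0$ and $\theta=1$. So $y_0$ and $y_1$ lie in the convex set \eqref{ball}, and therefore so does $y_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections} (inequality)]
By homogeneity we may assume $\|F\|_\infty=1$. We have $\{PF\ge e^{-t}\}=P_t$ and $\{F_0\ge e^{-t}\}=C_t(0)$, so
\begin{equation}\label{step1}
\|PF\|_{k/p,1}^{k/p}=A^k,\qquad
\|F_0\|_{m/p,1}^{m/p}=\Big(\int|C_t(0)|^{p/m}d\mu\Big)^{m/p}\le B^m.
\end{equation}
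Let $\nu$ be the probability measure on $[0,1]$ with density
$$
\frac{(N-1)!}{(k-1)!\,(m-1)!}\,\theta^{k-1}(1-\theta)^{m-1}.
$$
In Lemma \ref{planar}, make the substitution $(\eta,\xi)=ry_\theta$, whose Jacobian is $ABr$. This gives
\begin{equation}\label{polar}
\binom Nk|C_t|=A^kB^m\int R(\theta,t)^Nd\nu(\theta).
\end{equation}
Since $p<N$, Jensen's inequality yields
\begin{equation}\label{jensen}
\left(\binom Nk\frac{|C_t|}{A^kB^m}\right)^{p/N}\ge\int R(\theta,t)^pd\nu(\theta).
\end{equation}
Integrate with respect to $\mu$. By Lemma \ref{rays}, the right-hand side integrates to at least $1$. Hence
$$
A^kB^m\le\binom Nk\Big(\int|C_t|^{p/N}d\mu\Big)^{N/p}=\binom Nk\|F\|_{N/p,1}^{N/p},
$$
which together with \eqref{step1} is \eqref{eq:sections}. The choice $k=m=p=n$ gives \eqref{eq:balanced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (inequality)]
The function $f*g$ attains its maximum, and after translating $g$ we may assume that it does so at $0$. Let $F(z,x)=f(x)g(z-x)$. Then $PF=f\star g$ and $\int F_0=\|f*g\|_\infty$. Moreover, $F$ is obtained from $f\otimes g$ by a volume-preserving linear change of variables. Now apply \eqref{eq:balanced}.
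\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
Fix $z_0\in\R^n$ and let $F(z,x)=\min\{f(x),g(z_0+z-x)\}$. This function belongs to $\F(\R^{2n})$, and
$$
PF(z)=f\diamond g(z_0+z),\qquad|\{F\ge\tau\}|=|\{f\ge\tau\}|\,|\{g\ge\tau\}|.
$$
The first inequality follows from \eqref{eq:balanced} by taking the supremum over $z_0$. The second is the Cauchy-Schwarz inequality.

If $f=\bar g$, the supremum in the statement is $\int f$, and $\{f\diamond g\ge\tau\}=\{f\ge\tau\}-\{f\ge\tau\}$. When the level sets are simplices, the equality case of \eqref{RStwo} gives $\int f\diamond g=\binom{2n}{n}\int f$.
\end{proof}

\section{Equality cases}\label{equality}

We keep the notation of Section \ref{inequalities}. We first show that extremal level sets of a log-concave function must be homothetic.

\begin{lemma}\label{homothety}
If $C_t$ is extremal for every $t>0$, then $C_t=(0,c_t)+\rho(t)C_1$ for some $c_t\in\R^m$ and $\rho(t)>0$.
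\end{lemma}

\begin{proof}
Let $r_t(e)$ and $\pi_t(e)$ be the objects in \eqref{cone} for the body $C_t$. We have $0\in P_t$ for every $t>0$. By \eqref{concave}, any $P_t$ with $t>0$ therefore contains a positive multiple of any other. So, for a fixed $e$, the concave function $t\mapsto r_t(e)$ is either identically zero or everywhere positive on $(0,\infty)$.

Fix a direction $e$ of the second kind and a vector $\zeta\in\R^m$. By \eqref{concave}, the function
$$
h(r,t)=\max\{\langle x,\zeta\rangle:x\in C_t(re)\}
$$
is concave on the open convex set $\{(r,t):t>0,\ 0<r<r_t(e)\}$. By \eqref{cone} it is affine in $r$, with slope
$$
\sigma(t)=\frac{\langle\pi_t(e),\zeta\rangle-\max\{\langle x,\zeta\rangle:x\in C_t(0)\}}{r_t(e)}.
$$
An affine majorant of $h$ that touches $h$ at one point of the open segment $(0,r_t(e))\times\{t\}$ touches it along the whole segment. So all points of this segment have the same supergradients, and the right derivative of $h$ in $t$ does not depend on $r$. Locally $\sigma(t)=(h(r',t)-h(r'',t))/(r'-r'')$ with fixed $r'\ne r''$. Hence $\sigma$ is continuous and has right derivative $0$ everywhere, so it is constant.

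Since $\zeta$ was arbitrary, the body $(C_t(0)-\pi_t(e))/r_t(e)$ does not depend on $t$. It follows that $C_t(0)=c_t+\rho(t)C_1(0)$ for some $c_t$ and $\rho(t)>0$. These are uniquely determined by $C_t(0)$, so they do not depend on $e$. It also follows that $r_t(e)=\rho(t)r_1(e)$ and $\pi_t(e)=c_t+\rho(t)\pi_1(e)$. Now \eqref{cone} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections} (equality)]
Let $\|F\|_\infty=1$. If $C_t=(0,c_t)+\rho(t)C$ with $C$ extremal, both sides of \eqref{eq:sections} equal $|PC|\,|C(0)|(\int\rho^pd\mu)^{N/p}$.

Conversely, assume equality. Then for almost every $t$ we have $|C_t(0)|=\beta(t)^m$ and equality in \eqref{jensen}. The latter means that $R(\cdot,t)$ is almost everywhere equal to a constant $R(t)$. The closure of the convex set $Q_t$ is then the triangle with vertices $0$, $(AR(t),0)$ and $(0,BR(t))$. So $\alpha(t)=AR(t)$ and $\beta(t)=BR(t)$, and \eqref{polar} gives
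$$
|P_t|\,|C_t(0)|=\binom Nk|C_t|
$$
for almost every $t$. The functions $|P_t|^{1/k}$ and $|C_t|^{1/N}$ are concave, hence continuous on $(0,\infty)$, and $|C_t(0)|$ is monotone. Thus the identity holds for all $t>0$, and Lemma \ref{homothety} applies.

For the last assertion, let $F$ be arbitrary with $\|F\|_\infty=1$. Take the extremal body $C=\conv\{B_2^k\times\{0\},\{0\}\times B_2^m\}$, where $B_2^d$ is the Euclidean unit ball. The function $\rho(t)=(|C_t|/|C|)^{1/N}$ is non-decreasing, continuous and concave on $[0,\infty)$. So the sets $\{F^\diamond\ge e^{-t}\}=\rho(t)C$ define a function $F^\diamond\in\F(\R^k\times\R^m)$ with $\|F^\diamond\|_\infty=1$. It has the same distribution function as $F$, and it gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (equality)]
In case (i), \eqref{eq:main} is the equality case of \eqref{RStwo}. In case (ii) we may assume, after a linear change of variables, that $\mathcal K=[0,\infty)^n$. Then
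$$
\|f*g\|_\infty=\prod_{i=1}^n\frac1{a_i+b_i},\qquad\int f\star g=\prod_{i=1}^n\frac{a_i+b_i}{a_ib_i},
$$
and $|\{f\otimes g\ge e^{-t}\}|=t^{2n}/\big((2n)!\prod a_ib_i\big)$. So both sides of \eqref{eq:main} equal $1/\prod a_ib_i$.

Now assume equality. Write $f=e^{-u}$ and $\bar g=e^{-v}$, normalized so that $\min u=\min v=0$ and $f*g$ is maximal at $0$. Then $F(z,x)=e^{-u(x)-v(x-z)}$ gives equality in \eqref{eq:balanced}. We use the coordinates $x$ and $y=x-z$, in which
$$
C_t=\{(x,y):u(x)+v(y)\le t\},\qquad P_t=\{x-y:(x,y)\in C_t\}.
$$
The fiber over $z=0$ is $M_t=\{w:u(w)+v(w)\le t\}$. By Theorem \ref{sections}, every $C_t$ with $t>0$ is extremal and $C_t=(c_t,c_t)+\rho(t)C_1$, where $\rho$ is non-decreasing.

The sets $K_t=\{u\le t\}$ and $L_t=\{v\le t\}$ are the coordinate projections of $C_t$. Hence $K_t$, $L_t$ and $M_t$ are homothetic to $K_1$, $L_1$ and $M_1$ with ratio $\rho(t)$, and $P_t=\rho(t)P_1$. Every $M_t$ with $t>0$ has non-empty interior. So $0$ is interior to $P_t\supseteq M_{t/2}-M_{t/2}$. Also $u+v$ vanishes at some point, which we take as the origin.

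\emph{Step 1: reduction to unbounded $u$ and $v$.} For $t>0$, the function $\rho$ is constant on $[t,\infty)$ if and only if all finite values of $u$ are at most $t$. The same is true for $v$, and for $u(x)+v(y)$. So these three functions have the same supremum $T$ on their domains, and $T=2T$. If $T=0$, then $f$ and $g$ are characteristic functions, and the equality case of \eqref{RStwo} gives (i).

From now on let $T=\infty$. Then $u$ and $v$ take every value in $[0,\infty)$, since they are continuous on segments in their domains. In particular $C_1\ne K_1\times L_1$. As $t\to0$, the sets $C_t$ converge to $C_0=K_0\times L_0$. If $\rho(t)$ had a positive limit, $C_1$ would be homothetic to this product, which is impossible. So $C_0$ is a point, and $u$ and $v$ vanish only at the origin.

\emph{Step 2: rim points.} Call $(x,y)\in C_t$ a rim point if $x-y\in\partial P_t$. We claim that if $u(x)=t>0$, then $(x,0)$ is a rim point of $C_t$. Otherwise, by \eqref{cone},
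$$
(x,0)=(1-\lambda)(w,w)+\lambda(x',y')
$$
with $0<\lambda<1$, $w\in M_t$ and $(x',y')\in C_t$. Then
$$
t=u(x)+v(0)\le(1-\lambda)(u(w)+v(w))+\lambda(u(x')+v(y'))\le t.
$$
Equality throughout gives $u(w)+v(w)=t$ and $(1-\lambda)v(w)+\lambda v(y')=v(0)=0$. The second identity forces $w=0$, contradicting the first. In the same way, $(0,y)$ is a rim point of $C_t$ when $v(y)=t$.

\emph{Step 3: $u$ and $v$ are linear on cones.} Let $w\ne0$ be an interior point of the domains of both $u$ and $v$, at which both are differentiable. Let $\ell_u$ and $\ell_v$ be the tangent affine functions at $w$, and put $t=u(w)+v(w)>0$. Since $\rho$ is not eventually constant, $\{s<u+v<\infty\}$ has positive measure for every $s$. So $w$ can be chosen with $t$ arbitrarily large.

Let $(x',y')$ be a rim point of $C_t$. Since $w\in\partial M_t$, formula \eqref{cone} shows that the segment from $(w,w)$ to $(x',y')$ lies in $\partial C_t$. The function $u(x)+v(y)$ is continuous near $(w,w)$, so it equals $t$ on an initial piece of this segment. Being convex and at most $t$, it equals $t$ on the whole segment. Hence $u$ is affine on $[w,x']$ and $v$ is affine on $[w,y']$, which gives
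$$
u(x')=\ell_u(x'),\qquad v(y')=\ell_v(y').
$$

Apply this to the rim points of Step 2. We obtain $\ell_u(0)=\ell_v(0)=0$, so $\ell_u=\langle a,\cdot\rangle$ and $\ell_v=\langle b,\cdot\rangle$ for some $a,b\in\R^n$. We also obtain
\begin{equation}\label{linear}
u=\langle a,\cdot\rangle\ \text{ on }\{u=t\},\qquad v=\langle b,\cdot\rangle\ \text{ on }\{v=t\}.
\end{equation}
Take $x$ with $u(x)=t$. Since $u\ge\ell_u$, with equality at $0$ and at $x$, we have $u(sx)=st$ for $0<s\le1$. By Step 2, $sx\in\partial P_{st}$, and hence $\rho(st)=s\rho(t)$. As $t$ can be arbitrarily large and $\rho(1)=1$, we conclude that $\rho(s)=s$ for all $s>0$.

For $0<s<s'$, the inclusion $(s/s')C_{s'}\subseteq C_s$ is now between bodies of equal volume, so it is an equality. Thus $u$ and $v$ are positively homogeneous. By \eqref{linear} they are linear on their domains $\mathcal K$ and $\mathcal L$. These are convex cones with non-empty interior. They are closed and contain no lines, because the level sets of $u$ and $v$ are compact.

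\emph{Step 4: the cones.} Let $z\ne0$ and let $s>0$ satisfy $z\in\partial P_s$. Let $x_z$ be the only point of the fiber $\{x:u(x)+v(x-z)\le s\}$. Since $C_t=tC_1$, formula \eqref{cone} gives
$$
\{x:u(x)+v(x-z)\le t\}=x_z+(t-s)M_1,\qquad t\ge s.
$$
Taking the union over $t$,
\begin{equation}\label{lattice}
\mathcal K\cap(z+\mathcal L)=x_z+(\mathcal K\cap\mathcal L).
\end{equation}
By Step 2, $x_z=z$ for $z\in\mathcal K\setminus\{0\}$. Given $y\in\mathcal L$, choose such a $z$ with $z+y\in\mathcal K$. Then \eqref{lattice} gives $y\in\mathcal K$. So $\mathcal L\subseteq\mathcal K$, and by symmetry $\mathcal L=\mathcal K$.

Now \eqref{lattice} says that the order defined by $\mathcal K$ makes $\R^n$ a vector lattice. By Yudin's theorem (see \cite[Chapter 3]{AT}), a closed cone with this property is generated by a basis. This is (ii).
\end{proof}

\section{Colesanti's inequality and norms of convolutions}\label{colesanti}

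For a log-concave $f$, the function $p\mapsto p^n\int f^p$ is log-concave (see \cite{FMW}). The next lemma is a version of this fact with a parameter, proved by the same rescaling. We use the conventions $0^0=1$ and $\|\cdot\|_{1/0}=\sup$.

\begin{lemma}\label{perspective}
Let $W$ be a convex set and let $H:W\times\R^n\to[0,\infty)$ be log-concave. Assume that
$$
\widetilde H(w,t)=t^{-tn}\|H(w,\cdot)\|_{1/t}
$$
is finite on $W\times[0,\infty)$. Then $\widetilde H$ is log-concave there.
\end{lemma}

\begin{proof}
For $t>0$ we have $\widetilde H(w,t)=(\int H(w,tx)^{1/t}dx)^t$. Let
$$
(w,t)=(1-\lambda)(w_0,t_0)+\lambda(w_1,t_1),\qquad0<\lambda<1.
$$
If $t_0,t_1>0$, put $\gamma=\lambda t_1/t$. For $x=(1-\gamma)x_0+\gamma x_1$ we have $tx=(1-\lambda)t_0x_0+\lambda t_1x_1$, so
$$
H(w,tx)^{1/t}\ge\big(H(w_0,t_0x_0)^{1/t_0}\big)^{1-\gamma}\big(H(w_1,t_1x_1)^{1/t_1}\big)^{\gamma}.
$$
Applying the Pr\'ekopa-Leindler inequality and raising to the power $t$, we get
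$$
\widetilde H(w,t)\ge\widetilde H(w_0,t_0)^{1-\lambda}\widetilde H(w_1,t_1)^\lambda.
$$
If $t_0=0<t_1$, then for all $x_0$ and $x$,
$$
H(w,(1-\lambda)x_0+tx)^{1/t}\ge H(w_0,x_0)^{(1-\lambda)/t}H(w_1,t_1x)^{1/t_1}.
$$
Integrating in $x$ and taking the supremum over $x_0$ gives the same conclusion. The case $t_0=t_1=0$ is immediate.
\end{proof}

Let $F\in\F(\R^n\times\R^n)$. Apply the lemma first in $x$ and then in $z$; all norms are finite by exponential decay. We find that
\begin{equation}\label{Phi}
\Phi_F(s,t)=s^{-sn}t^{-tn}\,\big\|z\mapsto\|F(z,\cdot)\|_{1/t}\big\|_{1/s}
\end{equation}
is log-concave on $[0,\infty)^2$.

\begin{proof}[Proof of Corollary \ref{compare}]
We have
$$
f\otimes g=\int_0^\infty\!\!\int_0^\infty\chi_{\{f\ge\sigma\}\times\{g\ge\tau\}}\,d\sigma\,d\tau.
$$
So the triangle inequality in $L^{2,1}$ gives $\|f\otimes g\|_{2,1}\le\|f\|_{2,1}\|g\|_{2,1}$. The Cauchy-Schwarz inequality on $(0,\|f\|_\infty)$ gives $\|f\|_{2,1}^2\le\|f\|_\infty\int f$, with equality only if $|\{f\ge\tau\}|$ is constant on that interval. This proves \eqref{comp1} and the assertion on strictness.

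Let $F=(f\otimes g)^\diamond$ be the function given by Theorem \ref{sections}. Then
$$
\binom{2n}{n}\|f\otimes g\|_{2,1}^2=\int PF\int F_0\le\Phi_F(1,0)\Phi_F(0,1)\le\Phi_F\big(\tfrac12,\tfrac12\big)^2=4^n\int F^2.
$$
Since $F$ and $f\otimes g$ have the same distribution function, this is \eqref{comp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{young}]
Let $F(z,x)=f(x)g(z-x)$ and $\theta=\frac{1+r}2$. Then
$$
\big(\tfrac1p,\tfrac1p\big)=\theta\big(\tfrac1r,1\big)+(1-\theta)\big(0,\tfrac2p\big),
$$
and the values of \eqref{Phi} at these three points are, respectively,
$$
p^{2n/p}\|f\|_p\|g\|_p,\qquad r^{n/r}\|f*g\|_r,\qquad(p/2)^{2n/p}\|f^{p/2}*g^{p/2}\|_\infty^{2/p}.
$$
Since $\frac2p(1-\theta)=\frac{1-r}p=\theta(\frac1r-1)$, the log-concavity of $\Phi_F$ gives \eqref{eq:young}. For $g=\bar f$ we have $\|f^{p/2}*g^{p/2}\|_\infty=\int f^p$, which gives the particular case.

For a pair as in Theorem \ref{main}\,(ii) with $\mathcal K=[0,\infty)^n$, direct integration gives
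$$
\Phi_F(s,t)=\prod_{i=1}^n(a_i+b_i)^{s-t}(a_ib_i)^{-s}.
$$
Its logarithm is affine, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{renyi}]
Let $f$ be the common density, so that $X-Y$ has density $f*\bar f$. H\"older's inequality gives $\|f\|_p^2\le\|f\|_r\|f\|_1=\|f\|_r$. Using Theorem \ref{young} and $p=\frac{2r}{1+r}$, we get
$$
\int(f*\bar f)^r\le A_r^{rn}\int f^r,\qquad A_r^r=\frac{4r^r}{(1+r)^{1+r}}.
$$
This is \eqref{eq:renyi}.

Now let $f=\chi_K$, where $K$ is a simplex of volume $1$. The body $K\times K$ gives equality in \eqref{RSsection} with respect to the diagonal. So by \eqref{cone}, $f*\bar f(z)=(1-\|z\|_{K-K})^n$ on $K-K$, where $\|\cdot\|_{K-K}$ is the gauge of $K-K$. Integration in polar coordinates and Stirling's formula give
$$
\int(f*\bar f)^r=\binom{2n}{n}\frac{n!\,\Gamma(nr+1)}{\Gamma(n+nr+1)}\sim\sqrt{\frac{2r}{1+r}}\left(\frac{4r^r}{(1+r)^{1+r}}\right)^n,\qquad n\to\infty.
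$$
Since $h_r(X)=0$, the difference between the two sides of \eqref{eq:renyi} tends to $\frac1{2(1-r)}\log\frac{1+r}{2r}$.
\end{proof}

\end{document}
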